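# Exact Groups, Fell Bundles, and Roots of the Conditional Expectation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $B$ be a C\*-algebra graded over an exact discrete group, with faithful conditional expectation $E$ onto the unit fiber. We show that $x=\lim_n x\,E(x^*x)^{1/n}$ for every $x$ in $B$. This gives a short proof of Exel's theorem that a discrete group is exact precisely when every ideal in every Fell bundle over it yields an exact sequence of reduced cross-sectional algebras. The theorem of Kirchberg and Wassermann is proved along the way, and Exel's result on induced ideals is extended to one-sided ideals.

## 1. Introduction

A discrete group $G$ is called *exact* when the reduced crossed product by $G$ takes equivariant short exact sequences of C\*-algebras to exact sequences. Kirchberg and Wassermann [KW: 5.2] proved that this amounts to exactness of the C\*-algebra $C^*_r(G)$. Exel [E2: 4.4] (see also [E3: 21.18]) then proved that it is equivalent to exactness of
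$$0\to C^*_r(\mathcal J)\to C^*_r(\mathcal B)\to C^*_r(\mathcal B/\mathcal J)\to 0$$
for every Fell bundle $\mathcal B$ over $G$ and every ideal $\mathcal J$ of $\mathcal B$. Our aim is to simplify the proof of Exel's theorem.

The argument in [E2] relies on [KW]. It establishes exactness for the full cross-sectional algebras, embeds $C^*_r(\mathcal B)$ in $C^*(\mathcal B)\otimes C^*_r(G)$ by an absorption theorem, and builds a left inverse of this embedding in order to finish a diagram chase. The result was restated in terms of normal coactions in [CLSV: A.5]. More general versions have been obtained by stabilizing Fell bundles over groupoids [L] and by crossed product duality [GJKQ]. The earlier argument closest to ours is that of Amini and Moosazadeh [AM: Section 4], who treat the coaction form by carrying an approximate identity of the ideal through the reduced coaction.

In the proof below the ideal plays no role until the last step. We show that
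$$x=\lim_{n\to\infty}x\,E(x^*x)^{1/n}$$
for every $x\in C^*_r(\mathcal B)$. If $x$ vanishes in $C^*_r(\mathcal B/\mathcal J)$, then $E(x^*x)$ lies in the unit fiber of $\mathcal J$, so the formula exhibits $x$ as a limit of elements of $C^*_r(\mathcal J)$. To prove the formula we apply exactness just once, to the null sequences inside the bounded sequences. The outcome is directly a statement about norms, so there is no need to lift a tensor back to an ideal.

The only other tool is an elementary expression for the norm in terms of $E$, which supplies all the homomorphisms between reduced algebras that we need. Full algebras, representations, duality and approximation properties are not used, and neither is [KW]. All we need to know about a reduced algebra is that its conditional expectation is faithful.

Several ingredients are old. The expression for the norm is folklore, and in the tracial case goes back at least to Kesten [Ke]. The embedding $\delta$ of Section 3 is the usual reduced coaction, a form of Fell's absorption principle, and versions of it underlie [KW], [E2] and [AM]. Its compatibility with multiplication by the unit fiber is also behind the argument in [AM]. Testing exactness on a sequence algebra is an idea of Kirchberg [Ki]. Finally, Sierakowski [S] showed that for exact actions a positive element of the reduced crossed product belongs to the two-sided ideal generated by its expectation. Our formula is a one-sided and explicit counterpart of this, which we have not found stated elsewhere.

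## 2. The norm determined by a faithful expectation

Fix a discrete group $G$ with unit $e$. We write $\lambda_t$ for the canonical unitaries, $\tau$ for the canonical trace on $C^*_r(G)$, and $\otimes$ for the minimal tensor product.

**2.1. Definition.** A *reduced grading* of a C\*-algebra $B$ is a linearly independent family $\{B_t\}_{t\in G}$ of closed subspaces with dense sum, such that $B_sB_t\subseteq B_{st}$ and $B_t^*=B_{t^{-1}}$, together with a faithful conditional expectation $E:B\to B_e$ which annihilates $B_t$ for $t\neq e$.

We take the following standard examples for granted.

(a) The algebra $C^*_r(\mathcal B)$ of a Fell bundle $\mathcal B$ has a reduced grading given by the fibers of $\mathcal B$ [E1: Section 2].

(b) A reduced crossed product $A\rtimes_rG$ has a reduced grading given by the subspaces $A\lambda_t$ [BO: 4.1.9].

(c) For the trivial action on a C\*-algebra $D$ one has $D\rtimes_rG=D\otimes C^*_r(G)$, with fibers $D\otimes\lambda_t$. Whatever $D$ may be, we denote the faithful expectation $\mathrm{id}\otimes\tau:D\otimes C^*_r(G)\to D$ by $T$. Note that $T\circ(\pi\otimes\mathrm{id})=\pi\circ T$ for every \*-homomorphism $\pi$ defined on $D$.

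**2.2. Lemma.** *If $E$ is a faithful conditional expectation on a C\*-algebra $B$, then*
$$\|x\|=\lim_{n\to\infty}\big\|E\big((x^*x)^n\big)\big\|^{1/2n},\qquad x\in B.$$

*Proof.* We may assume that $a=x^*x$ is nonzero. Clearly $\|E(a^n)\|\le\|a\|^n$. If $0<r<\|a\|$, then $c=(a-r)_+$ is a nonzero positive element of $B$, and $a^n\ge r^{n-1}c$ by functional calculus. Hence $\|E(a^n)\|\ge r^{n-1}\|E(c)\|$. Since $E(c)\ne0$, this gives $\liminf_n\|E(a^n)\|^{1/n}\ge r$. Now let $r$ increase to $\|a\|$. $\square$

**2.3. Proposition.** *Let $B$ and $B'$ have reduced gradings, with expectations $E$ and $E'$. Every \*-homomorphism $\phi:\bigoplus_tB_t\to\bigoplus_tB'_t$ of the algebraic direct sums, with $\phi(B_t)\subseteq B'_t$ for all $t$, extends to a \*-homomorphism $\phi_r:B\to B'$ satisfying $E'\circ\phi_r=\phi\circ E$. If $\phi$ is injective on $B_e$, then $\phi_r$ is isometric.*

*Proof.* We have $E'\circ\phi=\phi\circ E$ on $\bigoplus_tB_t$. The restriction of $\phi$ to the C\*-algebra $B_e$ is contractive, and is isometric if it is injective. So for $x\in\bigoplus_tB_t$,
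$$\big\|E'\big((\phi(x)^*\phi(x))^n\big)\big\|=\big\|\phi\big(E((x^*x)^n)\big)\big\|\le\big\|E\big((x^*x)^n\big)\big\|,$$
with equality in the injective case. By (2.2) we get $\|\phi(x)\|\le\|x\|$, again with equality in the injective case. Extend $\phi$ by continuity. $\square$

## 3. Approximation by roots of the expectation

Let $B$ have a reduced grading. Applying (2.3) to the map $b_t\mapsto b_t\otimes\lambda_t$, for $b_t\in B_t$, we obtain an isometric \*-homomorphism
$$\delta:B\to B\otimes C^*_r(G)$$
such that $T\circ\delta=E$, and $\delta(b)=b\otimes1$ for $b\in B_e$.

**3.1. Theorem.** *Suppose that $C^*_r(G)$ is an exact C\*-algebra and that $B$ has a reduced grading over $G$. Then every $x\in B$ satisfies*
$$x=\lim_{n\to\infty}x\,E(x^*x)^{1/n}.$$

*Proof.* Put $h=E(x^*x)$, $u_n=h^{1/n}\in B_e$ and $x_n=x-xu_n$. We must show that $x_n\to0$. Since $E$ is a $B_e$-bimodule map, and $s(1-s^{1/n})^2\to0$ uniformly for $s\in[0,\|h\|]$, we at least have
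$$E(x_n^*x_n)=h(1-h^{1/n})^2\to0.\tag{$*$}$$

Let $D=\ell^\infty(\mathbb N,B)$ and $I=c_0(\mathbb N,B)$, with coordinate maps $p_n:D\to B$ and quotient map $q:D\to D/I$. View $B$ inside $D$ as the constant sequences, let $u=(u_n)_n\in D$, and set
$$y=\delta(x)-\delta(x)(u\otimes1)\ \in\ D\otimes C^*_r(G).$$
As $u_n\otimes1=\delta(u_n)$, we have $(p_n\otimes\mathrm{id})(y)=\delta(x_n)$. Consequently
$$p_n\big(T(y^*y)\big)=T\big(\delta(x_n^*x_n)\big)=E(x_n^*x_n),$$
so $T(y^*y)\in I$ by $(*)$. Thus $T\big((q\otimes\mathrm{id})(y^*y)\big)=q\big(T(y^*y)\big)=0$. Since $T$ is faithful, $(q\otimes\mathrm{id})(y)=0$.

Exactness of $C^*_r(G)$ now says that $y\in I\otimes C^*_r(G)$. On this ideal the contractions $p_n\otimes\mathrm{id}$ tend to zero pointwise, because they do so on elementary tensors. Therefore
$$\|x_n\|=\|\delta(x_n)\|=\|(p_n\otimes\mathrm{id})(y)\|\to0.\qquad\square$$

## 4. Exact sequences of Fell bundles

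Let $\mathcal B=\{B_t\}_{t\in G}$ be a Fell bundle and let $\mathcal J=\{J_t\}_{t\in G}$ be an *ideal* of $\mathcal B$. This means that each $J_t$ is a closed subspace of $B_t$, and that $B_sJ_t$ and $J_sB_t$ are contained in $J_{st}$. As the statement of Exel's theorem presupposes, $\mathcal J$ and $\mathcal B/\mathcal J=\{B_t/J_t\}_{t\in G}$ are again Fell bundles [E3: Chapter 21].

By (2.3), the fiberwise inclusion $\iota$ and quotient map $\kappa$ give a sequence
$$0\to C^*_r(\mathcal J)\xrightarrow{\ \iota_r\ }C^*_r(\mathcal B)\xrightarrow{\ \kappa_r\ }C^*_r(\mathcal B/\mathcal J)\to0.\tag{4.1}$$
These are the maps considered in [E2], since they are determined by their values on the fibers. By (2.3), $\iota_r$ is isometric, so its range is the closure of $\bigoplus_tJ_t$. The \*-homomorphism $\kappa_r$ has dense range and hence is onto, and plainly $\kappa_r\circ\iota_r=0$. So (4.1) is exact if and only if $\operatorname{Ker}(\kappa_r)$ lies in the closure of $\bigoplus_tJ_t$.

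We can now prove the main result. Exel's theorem is the equivalence of (i) and (iv), and that of Kirchberg and Wassermann is the equivalence of (i) and (ii).

**4.2. Theorem.** *For a discrete group $G$, each of these statements implies the others:*

(i) *$G$ is exact.*

(ii) *$C^*_r(G)$ is an exact C\*-algebra.*

(iii) *$x=\lim_nx\,E(x^*x)^{1/n}$ for every element $x$ of every C\*-algebra with a reduced grading over $G$.*

(iv) *The sequence (4.1) is exact whenever $\mathcal J$ is an ideal of a Fell bundle $\mathcal B$ over $G$.*

*Proof.* (i) $\Rightarrow$ (ii). Apply (i) to trivial actions.

(ii) $\Rightarrow$ (iii). This is (3.1).

(iii) $\Rightarrow$ (iv). Let $x\in\operatorname{Ker}(\kappa_r)$ and $h=E(x^*x)$. If $E'$ is the expectation of $C^*_r(\mathcal B/\mathcal J)$, then $\kappa(h)=E'(\kappa_r(x^*x))=0$. Hence $h$ and its roots belong to $J_e$. Since $B_tJ_e\subseteq J_t$ for all $t$, each $xh^{1/n}$ lies in the closure of $\bigoplus_tJ_t$. By (iii), so does $x$.

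(iv) $\Rightarrow$ (i). Let $G$ act on $A$ and let $J$ be an invariant ideal. The fibers $A\lambda_t$ of $A\rtimes_rG$ form a Fell bundle $\mathcal B$, in which the subspaces $J\lambda_t$ form an ideal $\mathcal J$. The bundles $\mathcal J$ and $\mathcal B/\mathcal J$ are those formed by the fibers of $J\rtimes_rG$ and $(A/J)\rtimes_rG$. By (2.3), these identifications of fibers extend to isomorphisms which carry (4.1) to
$$0\to J\rtimes_rG\to A\rtimes_rG\to(A/J)\rtimes_rG\to0.$$
This sequence is therefore exact. $\square$

## 5. Induced one-sided ideals

For two-sided ideals the next two results are [E2: 5.1 and 5.3]. We derive them straight from the formula in (4.2.iii). No quotient is formed, so the argument covers left ideals as well.

**5.1. Theorem.** *Let $B$ have a reduced grading over an exact group, and let $L$ be a closed left ideal of $B$. Then the sets*
$$L_1=\overline{\operatorname{span}}\;B\,(L\cap B_e)\qquad\text{and}\qquad L_2=\{b\in B:E(b^*b)\in L\}$$
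*are equal. If $L$ is two-sided, they are also equal to the closed two-sided ideal generated by $L\cap B_e$.*

*Proof.* If $b\in L_2$, then $h=E(b^*b)$ and its roots lie in $L\cap B_e$, so $b=\lim_nbh^{1/n}\in L_1$. Conversely, if $b=\sum_ia_ic_i$ is a finite sum with $a_i\in B$ and $c_i\in L\cap B_e$, then
$$E(b^*b)=\sum_{i,j}c_i^*E(a_i^*a_j)c_j\in L.$$
Since $L_2$ is closed, $L_1\subseteq L_2$.

Suppose now that $L$ is two-sided. For $c\in L\cap B_e$ and $b_t\in B_t$ we have $(cb_t)^*(cb_t)\in L\cap B_e$, so $cb_t\in L_2=L_1$. Thus the closed left ideal $L_1$ is also a right ideal. It contains $L\cap B_e$, because $L_2$ does, and it is clearly contained in every closed ideal which contains $L\cap B_e$. $\square$

**5.2. Corollary.** *Let $B$ have a reduced grading over an exact group. Every closed left ideal $L$ with $E(L)\subseteq L$ is generated by $L\cap B_e$. In particular, every closed two-sided ideal which is invariant under the projections onto the fibers is induced, that is, generated by its intersection with $B_e$.*

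*Proof.* If $b\in L$, then $b^*b\in L$ and hence $E(b^*b)\in L$. Therefore $L\subseteq L_2=L_1\subseteq L$. $\square$

## References

[AM] M. Amini and M. Moosazadeh, "Cuntz–Nica–Pimsner algebras of product systems over groupoids", arXiv:2312.10923.

[BO] N. P. Brown and N. Ozawa, "C\*-algebras and finite-dimensional approximations", Grad. Stud. Math. 88, Amer. Math. Soc., 2008.

[CLSV] T. M. Carlsen, N. S. Larsen, A. Sims and S. T. Vittadello, "Co-universal algebras associated to product systems, and gauge-invariant uniqueness theorems", Proc. London Math. Soc. 103 (2011), 563–600.

[E1] R. Exel, "Amenability for Fell bundles", J. reine angew. Math. 492 (1997), 41–73.

[E2] R. Exel, "Exact groups, induced ideals, and Fell bundles", arXiv:math/0012091.

[E3] R. Exel, "Partial dynamical systems, Fell bundles and applications", Math. Surveys Monogr. 224, Amer. Math. Soc., 2017.

[GJKQ] M. Gillespie, B. Jones, S. Kaliszewski and J. Quigg, "Comparing two notions of coaction invariance of ideals in C\*-algebras", arXiv:2601.06679.

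[Ke] H. Kesten, "Symmetric random walks on groups", Trans. Amer. Math. Soc. 92 (1959), 336–354.

[Ki] E. Kirchberg, "The Fubini theorem for exact C\*-algebras", J. Operator Theory 10 (1983), 3–8.

[KW] E. Kirchberg and S. Wassermann, "Exact groups and continuous bundles of C\*-algebras", Math. Ann. 315 (1999), 169–203.

[L] S. M. LaLonde, "Some consequences of the stabilization theorem for Fell bundles over exact groupoids", J. Operator Theory 81 (2019), arXiv:1710.03808.

[S] A. Sierakowski, "The ideal structure of reduced crossed products", Münster J. Math. 3 (2010), arXiv:0804.3772.
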